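\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf Sharp bandwidth and smoothness conditions for trends in tail dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The integrated tail copula of independent, nonidentically distributed random vectors can be estimated from the ranks within blocks of relative length $h$, using $k$ extremes in total. Einmahl and Zhou (2026) obtained a functional central limit theorem for this estimator when $kh^3/\log^3n\to\infty$ and $kh^4\to0$. We replace the first requirement by $kh^2\to\infty$, which is also necessary. After centering at the mean, $kh\to\infty$ is enough. The marginal tails need not be proportional. We then construct a bias-corrected estimator, with the same limit, for much shorter blocks. If the marginal tails and the gradient of a smooth tail copula are H\"older continuous in time with exponents $\beta$ and $\gamma$, this estimator attains the limit whenever $\beta+\min(\beta,\gamma)>1/2$. For the remaining exponents no estimator does.

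\medskip\noindent
\textbf{MSC 2020 subject classifications:} Primary 62G32, 62G20; secondary 60F17, 62C20.

\medskip\noindent
\textbf{Keywords:} Bias correction, Functional central limit theorem, Local ranks, Minimax lower bound, Tail copula.
\end{abstract}

\section{Introduction}

Whether two variables tend to be extreme simultaneously is described by their tail copula; see \cite{dHF} for background. For data collected over a long period, neither the tail copula nor the marginal distributions can be expected to stay the same. \cite{EZ} deal with this by cutting the sample into blocks, estimating the tail copula from the ranks within each block, and summing the results. The blocks should be short, since the distributions drift, but not too short, since each block has to supply its own ranks. This paper determines how short the blocks can be and how irregular the drift can be.

The setting is as follows. For each $n$ we observe independent vectors $(X_i,Y_i)$, $1\le i\le n$, with continuous marginal distribution functions $F_i$ and $G_i$. Let $C_i$ be the distribution function of $(1-F_i(X_i),1-G_i(Y_i))$. A \emph{tail copula} $Q$ is the distribution function of a measure on $(0,\infty]^2\setminus\{(\infty,\infty)\}$, also denoted by $Q$, that is homogeneous of order one and has $Q(u,\infty)=Q(\infty,u)=u$. Near the origin, $C_i$ is close to a tail copula $R(\cdot,\cdot;s)$ with $s\approx i/n$, where $R$ is measurable in $s$. The object of interest is
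$$I_R(u,v;s)=\int_0^sR(u,v;w)\,dw .$$
Let $\widehat I_R$ be its estimator based on blocks of $nh$ observations, with $kh$ extremes per block. Theorem 2.1 in \cite{EZ} states that $\sqrt k(\widehat I_R-I_R)$ converges to a Gaussian process $L$ if
\begin{equation}\label{old}
kh^3/\log^3n\to\infty\quad\text{and}\quad kh^4\to0 .
\end{equation}
It assumes that the marginal tails are proportional, with Lipschitz proportionality (scedasis) functions, and that $R$ is twice differentiable in $s$.

We improve this theorem in three ways. First, we find the exact lower restriction on the bandwidth. The centered process $\sqrt k(\widehat I_R-\E\widehat I_R)$ needs only $kh\to\infty$, and the first part of \eqref{old} can be replaced by $kh^2\to\infty$, but by nothing weaker. This holds for more general marginals, including some with a trend in the extreme value index, and for less regular tail copulas. Second, we introduce a bias-corrected estimator that has the same limit, away from the axes, for bandwidths as small as $k^{-1+\delta}$, for any $\delta>0$. It tolerates scedasis functions with any H\"older exponent above $1/4$. If that exponent exceeds $1/2$, the tail copula need not even be continuous in time. Third, we prove that the resulting requirement on the smoothness in time cannot be weakened by any estimator.

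The exponent 3 in \eqref{old} has a simple origin. Linearizing the standardized estimator in one block leaves a remainder of order $(kh)^{-1/4}$, up to logarithms; see \cite{BCEV} for recent bounds of this type for i.i.d.\ data. Adding the absolute values of the remainders gives $(kh^3)^{-1/4}$. However, the remainders are independent, so that only their expectations accumulate. Most of our work concerns these expectations. We bound them by a leave-one-out argument, and we expand them to any order by a Poisson approximation and the method of stationary phase.

Sums of local estimators were used for the extreme value index in \cite{dHZ} and for the spectral measure in \cite{Drees}. The latter paper exploits the independence of the blocks and allows very short ones, but it assumes multivariate regular variation and involves no marginal ranks. \cite{HH} study heteroscedastic extremes with a changing tail copula, with the emphasis on comparing the two marginals.

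Several of our ideas have precedents in other problems. Combining short blocks with a bias correction is the strategy of \cite{JR} for volatility functionals. \cite{FHM} use homogeneity to remove a different bias, the one caused by the distance between the copula and its tail limit. Our lower bound compares two mixtures, following \cite{RTLV}, and a threshold $1/4$ is familiar from variance estimation in regression, see \cite{WBCL}.

Section 2 contains the estimators, the conditions and the results. All proofs are in Section 3.

\section{Main Results}

Throughout, $T>1$ is fixed, $x=(u,v)$, and limits are taken as $n\to\infty$. We write $\leadsto$ for weak convergence with respect to the supremum norm. Our limit processes are continuous, so this is equivalent to convergence in the Skorokhod sense.

\subsection{The estimators}

Let $k=k(n)$ and $h=h(n)$ be such that $nh$ is an integer. Put $\kappa=kh$, $m=\lfloor1/h\rfloor$ and $I_j=\{(j-1)nh+1,\dots,jnh\}$, $1\le j\le m$. Let $\kappa\widehat R_j(u,v)$ be the number of $i\in I_j$ for which $X_i$ is among the $\lfloor\kappa u\rfloor$ largest $X$-values of the block and $Y_i$ is among its $\lfloor\kappa v\rfloor$ largest $Y$-values. Write $B_j=((j-1)h,jh]$ for $j<m$ and $B_m=((m-1)h,1]$, and let $h\alpha_j(s)$ be the length of $B_j\cap[0,s]$. The estimator of \cite{EZ} is
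$$\widehat I_R(x;s)=h\sum_{j=1}^m\alpha_j(s)\widehat R_j(x).$$

The corrected estimator, of order $p\ge2$, is built in two steps. We first replace the rounding in $\widehat R_j$ by Lagrange interpolation. With $e_r(y)=\prod_{0\le l<p,\,l\ne r}(y+l)/(l-r)$, define
$$\mathcal Pf(u,v)=\sum_{r,r'=0}^{p-1}e_r(\kappa u-\lfloor\kappa u\rfloor)\,e_{r'}(\kappa v-\lfloor\kappa v\rfloor)\,f\Big(\frac{\lfloor\kappa u\rfloor-r}{\kappa},\frac{\lfloor\kappa v\rfloor-r'}{\kappa}\Big).$$
Next we estimate the remaining bias close to the origin, where the variance is small. Put $\lambda=\kappa^{-1/2}$ and let $d_1,\dots,d_p$ solve the Vandermonde system
\begin{equation}\label{weights}
\sum_{l=1}^pd_l\,l=0,\qquad\sum_{l=1}^pd_l\,l^{1-q}=-\lambda^{q-1},\quad q=1,\dots,p-1 .
\end{equation}
The $d_l$ remain bounded as $\kappa\to\infty$. For $x\in[1/T,T]^2$ and large $n$, define
$$\check I_R(x;s)=\mathcal P\widehat I_R(x;s)+\sum_{l=1}^pd_l\,\mathcal P\widehat I_R(l\lambda x;s).$$
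For instance, $p=2$ gives $d_1=-2$ and $d_2=1$.

\subsection{Conditions}

The first condition is the one needed for consistency of a single local estimator.

\begin{condition}\label{c:k}
$k/n\to0$, $h\to0$ and $kh\to\infty$.
\end{condition}

The second is the usual assumption that the error of the tail approximation is negligible. Put $R^{(i)}(x)=n\int_{(i-1)/n}^{i/n}R(x;s)\,ds$.

\begin{condition}\label{c:tail}
$\displaystyle\sqrt k\max_{1\le i\le n}\sup_{x\in[0,3T]^2}\Big|\frac nkC_i\Big(\frac knx\Big)-R^{(i)}(x)\Big|\to0$.
\end{condition}

For $K\ge1$, let $\mathcal Q_K$ be the set of tail copulas $Q$ that are differentiable on $(0,\infty)^2$ and satisfy, for $u,v>0$ and $u',v'\ge0$,
\begin{equation}\label{taylor}
\big|Q(u',v')-Q(x)-\partial_1Q(x)(u'-u)-\partial_2Q(x)(v'-v)\big|\le K\Big\{\frac{(u'-u)^2}{u}+\frac{(v'-v)^2}{v}\Big\}.
\end{equation}
This set is closed under averaging. The partial derivatives lie in $[0,1]$, and we set them equal to $0$ on the axes. Those of $R(\cdot;s)$ are denoted by $R_1$ and $R_2$. In order to match the lower bound below, we allow $R$ to depend on $n$. If it does not, take $R^*=R$ in the next condition.

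\begin{condition}\label{c:R}
There exist $K$ and $R^*$, not depending on $n$, such that $R(\cdot;s),R^*(\cdot;s)\in\mathcal Q_K$ for all $s$, and $\int_0^1|R(x;s)-R^*(x;s)|\,ds\to0$ for all $x$.
\end{condition}

A sufficient condition for \eqref{taylor}, analogous to the one for copulas in \cite{Segers}, is
\begin{equation}\label{second}
u|\partial_1^2Q|\le K/2\quad\text{and}\quad v|\partial_2^2Q|\le K/2 .
\end{equation}
Indeed, $(\partial_1\partial_2Q)^2=\partial_1^2Q\,\partial_2^2Q$ by homogeneity, and one can use $u+t(u'-u)\ge(1-t)u$ in the integral form of the Taylor remainder. The logistic tail copula $u+v-(u^{1/\theta}+v^{1/\theta})^\theta$ satisfies \eqref{second} for every $\theta\in(0,1]$. For $1/2<\theta<1$ it violates the Lipschitz condition of \cite{EZ}, see (E3) below.

The next condition limits the variation within a block. Let $\eps_n$ be such that
\begin{equation}\label{eps}
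|F_i(z)-F_l(z)|\le\eps_n\sqrt{\tfrac kn(1-F_l(z))}\quad\text{if }|i-l|\le nh\text{ and }1-F_l(z)\le3Tk/n,
\end{equation}
and such that the same holds for the $G_i$. Put
$$\omega_n=\max_{r=1,2}\ \sup_x\sup_{|s-t|\le h}|R_r(x;s)-R_r(x;t)|\le1 .$$

\begin{condition}\label{c:time}
$\sqrt k\,\{\eps_n^2+(\eps_n+h)\,\omega_n\}\to0$.
\end{condition}

The last condition is needed only for the bias correction. It involves no smoothness in $s$.

\begin{condition}\label{c:smooth}
Each $R(\cdot;s)$ is infinitely differentiable on $(0,\infty)^2$, and every derivative is bounded on compact subsets of $(0,\infty)^2$, uniformly in $s$ and $n$.
\end{condition}

\subsection{Theorems}

Let $W_I$ be a centered Gaussian process with $\E W_I(x;s)W_I(y;t)=\int_0^{s\wedge t}R^*(x\wedge y;w)\,dw$, where the minimum is taken coordinatewise. The limit process found by \cite{EZ} is
$$L(u,v;s)=W_I(u,v;s)-\int_0^sR_1^*(u,v;w)W_I(u,\infty;dw)-\int_0^sR_2^*(u,v;w)W_I(\infty,v;dw).$$

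\begin{theorem}\label{t:main}
Under Conditions \ref{c:k}--\ref{c:time} we have, on $[0,T]^2\times[0,1]$,
$$\sqrt k\,(\widehat I_R-\E\widehat I_R)\leadsto L\qquad\text{and}\qquad\sup|\E\widehat I_R-I_R|=O\Big(\frac1{kh}\Big)+o\Big(\frac1{\sqrt k}\Big).$$
Consequently, if $kh^2\to\infty$, then
\begin{equation}\label{clt}
\sqrt k\,(\widehat I_R-I_R)\leadsto L\quad\text{on }[0,T]^2\times[0,1].
\end{equation}
Conversely, if $\int_0^1R^*(1,1;s)\,ds>0$, then \eqref{clt} implies $kh^2\to\infty$.
\end{theorem}

We now specialize to the model of \cite{EZ}. Apart from \eqref{old}, their assumptions are the following.
\begin{itemize}
\item[(E1)] There is a continuous $F_0$ such that $\frac{1-F_i(z)}{1-F_0(z)}=c_X(i/n)+O\big(A_X\big(\frac1{1-F_0(z)}\big)\big)$, uniformly in $i$ and $n$, as $z$ tends to the right endpoint of $F_0$. Here $c_X$ is positive and Lipschitz, $A_X$ is eventually non-increasing, and $\sqrt kA_X(n/(k\tau))\to0$ for all $\tau>0$. The same holds for the $G_i$, with a function $c_Y$.
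\item[(E2)] $R$ does not depend on $n$, and Condition \ref{c:tail} holds for all $T$, with $R(\cdot;i/n)$ in place of $R^{(i)}$.
\item[(E3)] $R_1$ and $R_2$ are continuous, and Lipschitz in $(u,v)$ on $\{u\vee v\ge1/2\}$, uniformly in $s$. Moreover, $\partial^2R/\partial s^2$ is bounded on bounded sets.
\end{itemize}

\begin{corollary}\label{cor:EZ}
Assume Condition \ref{c:k} and (E1)--(E3).
\begin{itemize}
\item[(i)] If $kh^2\to\infty$ and $kh^4\log^2(1/h)\to0$, then \eqref{clt} holds.
\item[(ii)] Suppose that $R_1$ and $R_2$ are Lipschitz in $s$, uniformly in $x$. Then \eqref{clt} holds if
$$kh^2\to\infty\quad\text{and}\quad kh^4\to0 .$$
Unless $R$ is constant in $s$, both requirements are also necessary.
\end{itemize}
\end{corollary}

\begin{remark}
The upper restriction on $h$ in (i) is stronger than the one in \eqref{old}, by a logarithm. However, the assumption in (ii) is implicit in \cite{EZ}. The proof of their Proposition 3.4 uses the cancellation in $\sum_{i\in I_j}(i/n-s_j)$, with $s_j=(j-1/2)h$, although each term is multiplied by $\partial R/\partial s$ at a point that depends on $i$ through $c_X(i/n)$ and $c_Y(i/n)$. That step is justified if $\partial R/\partial s$ is Lipschitz in $(u,v)$, which is the assumption in (ii).
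\end{remark}

\begin{remark}
Theorem \ref{t:main} does not require proportional tails. Let $1-F_i(z)=z^{-1/\xi(i/n)}$, $z\ge1$, with a positive Lipschitz extreme value index $\xi$, and let the $G_i$ be of the same form. From $|y^{1+d}-y|\le|d|\,y^{1-|d|}\log(1/y)$ we get \eqref{eps} with $\eps_n=O(h\log(n/k))$, provided this tends to $0$. If $\omega_n=O(h)$, Condition \ref{c:time} then follows from $kh^4\log^4(n/k)\to0$.
\end{remark}

When testing for a constant tail copula, the biases of the blocks cancel. The null limits of the supremum and Cram\'er--von Mises statistics of \cite{EZ} therefore remain valid for far smaller bandwidths.

\begin{corollary}\label{cor:test}
Assume Conditions \ref{c:k}--\ref{c:R} and $k\eps_n^4\to0$, and let $R$ be constant in $s$. Suppose that either $kh^2\to\infty$, or $kh/\log k\to\infty$ and $k^3/n^2\to0$. Then, on $[0,T]^2\times[0,1]$,
$$\sqrt k\,\big(\widehat I_R(x;s)-s\widehat I_R(x;1)\big)\leadsto L(x;s)-sL(x;1).$$
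\end{corollary}

The corrected estimator escapes the restriction $kh^2\to\infty$, at no cost in asymptotic variance.

\begin{theorem}\label{t:corr}
Assume Conditions \ref{c:k}--\ref{c:smooth} and $k^3/n^2\to0$. If $p\ge2$ and $k^ph^{p+1}\to\infty$, then
\begin{equation}\label{clt2}
\sqrt k\,(\check I_R-I_R)\leadsto L\quad\text{on }[1/T,T]^2\times[0,1].
\end{equation}
\end{theorem}

Shorter blocks permit rougher trends. To quantify this, fix a sequence $k\to\infty$ with $k^3/n^2\to0$. For $\beta,\gamma\in(0,1]$, let $\mathcal A(\beta,\gamma)$ be the class of triangular arrays that satisfy Conditions \ref{c:tail}, \ref{c:R} and \ref{c:smooth} and, for some constant $K'$ and all large $n$,
\begin{align*}
|F_i(z)-F_l(z)|&\le K'\,|(i-l)/n|^\beta\,(1-F_l(z))\quad\text{if }1-F_l(z)\le3Tk/n,\\
|R_r(x;s)-R_r(x;t)|&\le K'\,|s-t|^\gamma,\quad r=1,2,
\end{align*}
with the first inequality also holding for the $G_i$.

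\begin{theorem}\label{t:sharp}
\begin{itemize}
\item[(i)] If $\beta+\min(\beta,\gamma)>1/2$, there are $p$ and $h$ such that \eqref{clt2} holds for every array in $\mathcal A(\beta,\gamma)$.
\item[(ii)] If $\beta+\min(\beta,\gamma)=1/2$, no estimator $\widehat\theta_n$ satisfies $\sqrt k(\widehat\theta_n-I_R(1,1;1))\stackrel d\to L(1,1;1)$ for every array in $\mathcal A(\beta,\gamma)$.
\item[(iii)] If $\beta+\min(\beta,\gamma)<1/2$, no estimator $\widehat\theta_n$ even satisfies $\sqrt k(\widehat\theta_n-I_R(1,1;1))=O_P(1)$ for every array in $\mathcal A(\beta,\gamma)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\gamma\ge1/4$ the critical exponent is $\beta=1/4$. If $\beta>1/2$, Condition \ref{c:time} follows from $kh^{2\beta}\to0$ alone, since $\omega_n\le1$. Theorem \ref{t:corr} then applies, for large $p$, to tail copulas that are merely measurable in $s$, and in particular to change points.
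\end{remark}

\begin{remark}
The class $\mathcal A(\beta,\gamma)$ restricts the distributions only on a region with probability of order $k/n$. A model that ties the marginals together further into the body of the distribution, as (E1) may do, carries additional information. Parts (ii) and (iii) make no claim about such a model.
\end{remark}

\section{Proofs}

\subsection{Notations}

The letters $C$ and $c$ denote positive constants that do not depend on $n$, $j$ or $x$, and $n$ is taken large. All $O$- and $o$-terms are uniform in $j$ and $x$. Conditions \ref{c:k}--\ref{c:time} are assumed in Lemmas \ref{l:mean} and \ref{l:der} and in Propositions \ref{p:lin}--\ref{p:poisson}.

Let $\bar F_j$ and $\bar G_j$ be the averages of $F_i$ and $G_i$ over $I_j$. For $i\in I_j$ put $U_i=\frac nk(1-\bar F_j(X_i))$ and $V_i=\frac nk(1-\bar G_j(Y_i))$. Define
$$N_j(x)=\sum_{i\in I_j}\ind{U_i\le u,V_i\le v},\qquad S_j=\frac{\E N_j}{\kappa},\qquad w_j=\frac{N_j-\kappa S_j}{\sqrt\kappa}.$$
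We regard $N_j$ and $S_j$ also as measures. Since $\bar F_j$ and $\bar G_j$ are continuous,
\begin{equation}\label{margins}
S_j(u,\infty)=S_j(\infty,u)=u,\qquad0\le u\le n/k .
\end{equation}
In particular, almost surely there are no ties, and the $a$ largest $X_i$ of a block correspond to its $a$ smallest $U_i$. Let $\hat u_a$ be the minimum of $2T$ and the $a$-th smallest $U_i$, $i\in I_j$, and define $\hat v_b$ likewise; we suppress $j$ here. Let $\mathcal G$ be the set of points $(a/\kappa,b/\kappa)\in[0,T]^2$ with integers $a$ and $b$. Finally, put $\bar R_j(x)=h^{-1}\int_{(j-1)h}^{jh}R(x;s)\,ds$, so that $\bar R_j\in\mathcal Q_K$, and
\begin{align*}
\ell_j(x)&=w_j(x)-\partial_1\bar R_j(x)\,w_j(u,\infty)-\partial_2\bar R_j(x)\,w_j(\infty,v),\\
L_n(x;s)&=\sqrt h\sum_{j=1}^m\alpha_j(s)\ell_j(x).
\end{align*}
Note that $\alpha_j$ is non-decreasing, $0\le\alpha_j\le2$ and $h\sum_j\alpha_j(s)=s$. We use Bernstein's inequality in the form
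\begin{equation}\label{bern}
\P(|N-\mu|\ge y)\le2\exp\big(-y^2/(2\mu+y)\big),\quad y>0,
\end{equation}
for a sum $N$ of independent indicators with $\E N=\mu$.

\subsection{Two preliminary lemmas}

The first lemma shows that the variation within the blocks is negligible. The second one concerns the coefficients in $\ell_j$. They are proved in Section \ref{s:last}.

\begin{lemma}\label{l:mean}
We have $\P(U_i\wedge V_i\le2T)\le6Tk/n$ for $i\le mnh$. Uniformly in $x\in[0,2T]^2$ and $s\in[0,1]$,
$$S_j(x)-\bar R_j(x)=o(k^{-1/2})\quad\text{and}\quad h\sum_{j=1}^m\alpha_j(s)\bar R_j(x)-I_R(x;s)=o(k^{-1/2}).$$
\end{lemma}

\begin{lemma}\label{l:der}
(i) If $x,x'\in[0,T]^2$ and $x\le x'\le x+(\delta,\delta)$ with $\delta\le1$, then
$$u\,|\partial_1\bar R_j(x')-\partial_1\bar R_j(x)|^2+v\,|\partial_2\bar R_j(x')-\partial_2\bar R_j(x)|^2\le C\delta^{1/3}.$$
(ii) Define $j(s)$ by $s\in B_{j(s)}$. For every $x$ we have $\bar R_{j(\cdot)}(x)\to R^*(x;\cdot)$ and $\partial_r\bar R_{j(\cdot)}(x)\to R_r^*(x;\cdot)$, $r=1,2$, in $L^1[0,1]$.
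\end{lemma}

\subsection{Proofs of the Theorems and Corollaries}

We derive the results from six propositions, which are also proved in Section \ref{s:last}. The first three yield Theorem \ref{t:main}.

\begin{proposition}\label{p:lin}
Uniformly on $\mathcal G\times[0,1]$, $\ \sqrt k(\widehat I_R-\E\widehat I_R)=L_n+o_P(1)$.
\end{proposition}

\begin{proposition}\label{p:weak}
$L_n\leadsto L$ on $[0,T]^2\times[0,1]$, and $L$ has continuous paths.
\end{proposition}

\begin{proposition}\label{p:bias}
Uniformly on $[0,T]^2$, $\ \E\widehat R_j-\bar R_j=O(1/\kappa)+o(k^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The estimator does not change when $x$ is rounded down to $\mathcal G$. By Proposition \ref{p:weak}, this rounding changes $L_n$ by $o_P(1)$, uniformly. Hence the first assertion follows from Propositions \ref{p:lin} and \ref{p:weak}. The second follows from Proposition \ref{p:bias} and Lemma \ref{l:mean}. Together they give \eqref{clt} if $kh^2\to\infty$.

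For the converse take $x_n=(1/(2\kappa),1/(2\kappa))$. Then $\widehat I_R(x_n;1)=0$, so that
$$\sqrt k\,(\widehat I_R-I_R)(x_n;1)=-\frac{I_R(1,1;1)}{2\sqrt{kh^2}} .$$
Under \eqref{clt} this tends to $L(0,0;1)=0$, which forces $kh^2\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EZ}]
By (E3), $\partial R/\partial s$ is bounded on bounded sets. So $R^{(i)}=R(\cdot;i/n)+O(1/n)$ and Condition \ref{c:tail} holds. By homogeneity, (E3) also gives \eqref{second} outside a null set of rays. Since the gradient is locally Lipschitz, this suffices for \eqref{taylor}. If $1-F_l(z)\le3Tk/n$, then $1-F_0(z)\le Ck/n$ by (E1), and hence for $|i-l|\le nh$,
$$|F_i(z)-F_l(z)|\le\{Ch+o(k^{-1/2})\}(1-F_l(z)).$$
Thus we can take $\eps_n=O(h)+o(k^{-1/2})$. In case (ii), $\omega_n=O(h)$, and sufficiency follows from Theorem \ref{t:main}.

For (i) it is enough to show that $\omega_n=O(h\log(1/h))$. By homogeneity let $u\vee v=1$. For $0<t\le1$ put $f_t(s)=\{R(u+t,v;s)-R(u,v;s)\}/t$. In supremum norm, $\|f_t-R_1(x;\cdot)\|\le Ct$ and $\|f_t''\|\le C/t$. The elementary inequality $\|f'\|\le C(\|f\|/t+t\|f''\|)$ yields $\|f_1'\|\le C$ and $\|f_t'-f_{t/2}'\|\le C$. Hence $\|f_t'\|\le C\log(1/h)$ for the power $t$ of $1/2$ that lies in $(h/2,h]$. This gives the claim for $R_1$, and $R_2$ is handled in the same way.

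Now let $R$ be non-constant in $s$ and assume \eqref{clt}. Then $I_R(1,1;1)>0$, and the argument at $x_n$ in the previous proof gives $kh^2\to\infty$. Choose $x\in[0,T]^2$ and $s_0\in(0,1)$ with $\partial R(x;s_0)/\partial s\ne0$, and let $(s,s+h]$ be the block that contains $s_0$. The second difference over the points $s$, $s+h/2$, $s+h$ is zero for $\widehat I_R(x;\cdot)$ and of exact order $h^2$ for $I_R(x;\cdot)$. As $L$ is continuous, $\sqrt kh^2\to0$.
\end{proof}

The next two propositions describe the bias more precisely. For a tail copula $Q$, consider a Poisson process with mean measure $Q$. Let $U^*_a$ be the $a$-th smallest first coordinate of its points and $V^*_b$ the $b$-th smallest second coordinate. These are Gamma distributed with shape parameters $a$ and $b$. Put $M_Q(a,b)=\E Q(U^*_a,V^*_b)$.

\begin{proposition}\label{p:poisson}
Uniformly in the integers $1\le a,b\le\kappa T$,
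$$\E\widehat R_j(a/\kappa,b/\kappa)=\kappa^{-1}M_{\bar R_j}(a,b)+O(k/n+e^{-c\kappa})+o(k^{-1/2}).$$
\end{proposition}

\begin{proposition}\label{p:exp}
Let $p\ge1$ and $D>1$, and let $Q\in\mathcal Q_K$ be infinitely differentiable on $(0,\infty)^2$. There are smooth functions $g_0=Q,g_1,\dots,g_{p-1}$ on $(0,\infty)^2$, with $g_q$ homogeneous of order $1-q$, such that
$$M_Q(a,b)=\sum_{q=0}^{p-1}g_q(a,b)+O(b^{1-p})\quad\text{as }b\to\infty,\quad1/D\le a/b\le D .$$
The $O$-term, and the derivatives of the $g_q$ on compact sets, are bounded in terms of $p$, $D$, $K$ and bounds for the derivatives of $Q$ on compact sets.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Here $\omega_n=0$, so Condition \ref{c:time} holds. If $kh^2\to\infty$, use \eqref{clt}. In the other case, since $\bar R_j=R$ for all $j$, Proposition \ref{p:poisson} gives $\E\widehat R_j=\E\widehat R_1+o(k^{-1/2})$. Hence $\E\widehat I_R(x;s)-s\E\widehat I_R(x;1)=o(k^{-1/2})$, and the first assertion of Theorem \ref{t:main} completes the proof.
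\end{proof}

\begin{proof}[Proof of Theorem \ref{t:corr}]
By Theorem \ref{t:main}, $Z_n=\sqrt k(\widehat I_R-\E\widehat I_R)$ is asymptotically uniformly equicontinuous, and $Z_n(0,0;s)=0$. The weights in $\mathcal P$ are bounded and sum to one, and its nodes are within $O(1/\kappa)$ of the argument. Hence $\mathcal PZ_n(x;s)=Z_n(x;s)+o_P(1)$ and $\mathcal PZ_n(l\lambda x;s)=o_P(1)$, uniformly. Therefore $\sqrt k(\check I_R-\E\check I_R)\leadsto L$.

For the bias, apply Proposition \ref{p:exp} with $Q=\bar R_j$ and $D=2T^2$. Let $y$ be one of the points $x$ and $l\lambda x$. Both coordinates of $\kappa y$ are at least $\sqrt\kappa/T$. The derivatives of order $p$ of $g_q$ are homogeneous of order $1-q-p$, so interpolating $g_q$ at $\kappa y$ from the neighboring integer nodes gives an error $O(\kappa^{(1-p)/2})$. Together with Proposition \ref{p:poisson} this yields
$$\E\,\mathcal P\widehat R_j(y)=\frac1\kappa\sum_{q=0}^{p-1}g_q(\kappa y)+O\big(\kappa^{-(p+1)/2}+k/n\big)+o(k^{-1/2}).$$
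The $O$-term is $o(k^{-1/2})$ by assumption. By homogeneity and \eqref{weights}, $g_q(\kappa x)+\sum_ld_lg_q(l\lambda\kappa x)$ equals $\kappa\bar R_j(x)$ for $q=0$ and vanishes for $1\le q<p$. Thus $\E\check I_R(x;s)=h\sum_j\alpha_j(s)\bar R_j(x)+o(k^{-1/2})$, and Lemma \ref{l:mean} completes the proof.
\end{proof}

The last proposition supplies the hypotheses for the lower bound.

\begin{proposition}\label{p:lower}
Let $2\rho:=1/2-\beta-\min(\beta,\gamma)\ge0$. Let $\eta>0$ be a sufficiently small constant if $\rho=0$, and let $\eta=1/\log k$ if $\rho>0$. For large $n$ there are two finite families, A and B, of distributions of the sample with the following properties.
\begin{itemize}
\item[(a)] Every array whose $n$-th row is taken from these families belongs to $\mathcal A(\beta,\gamma)$, with $R^*(u,v;s)=uv/(2(u+v))$.
\item[(b)] $I_R(1,1;1)$ takes constant values $\theta_A$ and $\theta_B$ on the two families, and $\sqrt k(\theta_A-\theta_B)\ge\eta^{-1/4}/16$.
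\item[(c)] The total variation distance between the uniform mixtures of the two families is at most $C\eta^{1/4}+o(1)$, where $C$ depends only on $T$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For (i), choose $p$ and $\nu$ with $1/(2\beta+2\min(\beta,\gamma))<\nu<p/(p+1)$, and let $h=\lceil nk^{-\nu}\rceil/n$. Since $\eps_n=O(h^\beta)$ and $\omega_n=O(h^\gamma)$, Theorem \ref{t:corr} applies.

For (ii) and (iii), suppose that such an estimator exists. Consider the test that decides for A if $\widehat\theta_n>(\theta_A+\theta_B)/2$. For each $n$ select the member of the two families under which the error probability is largest. By (c), this probability is at least $(1-C\eta^{1/4})/2-o(1)$. By (a), the selected array belongs to $\mathcal A(\beta,\gamma)$. In case (iii), (b) shows that the error probability tends to $0$, a contradiction. In case (ii), its upper limit is at most $\P(|L(1,1;1)|\ge\eta^{-1/4}/32)$. The law of $L$ does not depend on $\eta$, so for small $\eta$ this is again a contradiction.
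\end{proof}

\subsection{Proofs of the Lemmas and Propositions}\label{s:last}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Let $x\in(0,2T]^2$ and choose $z$ with $1-\bar F_j(z)=ku/n$. The numbers $u_i=\frac nk(1-F_i(z))=\frac nk\P(U_i\le u)$, $i\in I_j$, have average $u$. One of them is at most $u$, so \eqref{eps} gives $u_i\le u+\eps_n\sqrt u\le3T$ for all $i\in I_j$. The same holds for the analogous numbers $v_i$, which proves the first claim. Now \eqref{eps} gives $|u_i-u_l|\le\eps_n\sqrt{u_l}$ for all $i,l\in I_j$. Averaging over $l$, we obtain $|u_i-u|\le\eps_n\sqrt u$, and likewise $|v_i-v|\le\eps_n\sqrt v$. By Condition \ref{c:tail} and \eqref{taylor},
\begin{align*}
S_j(x)&=\frac1{nh}\sum_{i\in I_j}\frac nkC_i\Big(\frac{ku_i}n,\frac{kv_i}n\Big)\\
&=\bar R_j(x)+\frac1{nh}\sum_{i\in I_j}\big\{\partial_1R^{(i)}(x)(u_i-u)+\partial_2R^{(i)}(x)(v_i-v)\big\}+O(\eps_n^2)+o(k^{-1/2}).
\end{align*}
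Since $\sum_i(u_i-u)=\sum_i(v_i-v)=0$, we may subtract $\partial_r\bar R_j(x)$ from $\partial_rR^{(i)}(x)$. Hence the middle term is $O(\eps_n\omega_n)$, and Condition \ref{c:time} gives the second claim.

The difference in the third claim vanishes at $s=0,h,\dots,mh$. By Euler's identity $R=uR_1+vR_2$, it is Lipschitz in $s$ with constant $O(\omega_n)$. So it is $O(h\omega_n)=o(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:der}]
For $Q\in\mathcal Q_K$, $u,t>0$ and $v\ge0$,
\begin{equation}\label{quot}
\big|\partial_1Q(x)-\{Q(u+t,v)-Q(u,v)\}/t\big|\le Kt/u .
\end{equation}
Tail copulas are Lipschitz with constant 1 in each argument. Taking $t=\sqrt\delta$ therefore gives $|\partial_1Q(x')-\partial_1Q(x)|\le2K\sqrt\delta/u+4\sqrt\delta$. This proves the bound for the first term in (i) if $u\ge\delta^{1/3}$. For smaller $u$ the bound is trivial. The second term is similar.

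Averaging over blocks is a contraction in $L^1$, and the block averages of a continuous function converge to it. Hence the block averages of $R^*(x;\cdot)$ converge to $R^*(x;\cdot)$ in $L^1$, and by Condition \ref{c:R} so do those of $R(x;\cdot)$. The interval $(mh,1]$ is negligible. The statement for the derivatives follows from \eqref{quot}, on letting first $n\to\infty$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
Consider $D_j=\sqrt\kappa(\widehat R_j-\bar R_j)-\ell_j$ as a vector indexed by $\mathcal G$, and write $\|\cdot\|$ for the maximum norm. The $D_j$ are independent and vanish on the axes. We have to show that
\begin{equation}\label{toshow}
\sup_s\Big\|\sqrt h\sum_{j=1}^m\alpha_j(s)(D_j-\E D_j)\Big\|=o_P(1).
\end{equation}

Consider the rectangles $H=(u_1,u_2]\times(v_1,v_2]$ with endpoints in $[0,2T]\cup\{\infty\}$ and $u_2\wedge v_2<\infty$. Let $\Omega_j$ be the event that all of them satisfy
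\begin{equation}\label{good}
|N_j(H)-\kappa S_j(H)|\le C\log\kappa\,\big(\sqrt{\kappa S_j(H)}+\log\kappa\big).
\end{equation}
By \eqref{margins}, each $H$ lies between two rectangles with endpoints in $\kappa^{-1}\mathbb Z\cup\{\infty\}$ whose $\kappa S_j$-masses differ by at most 4. Applying \eqref{bern} to these $O(\kappa^4)$ rectangles gives $\P(\Omega_j^c)\le C\kappa^4\exp(-\log^2\kappa)$, if the constant in \eqref{good} is large enough.

Let $x=(a/\kappa,b/\kappa)\in\mathcal G$ with $a,b\ge1$, and put $\hat x=(\hat u_a,\hat v_b)$. On $\Omega_j$ the truncation at $2T$ is inactive, so that $\kappa\widehat R_j(x)=N_j(\hat x)$ and $N_j(\hat u_a,\infty)=a$. Hence $\sqrt\kappa(\hat u_a-u)=-w_j(\hat u_a,\infty)$. Also, \eqref{good} gives $|\kappa\hat u_a-a|\le C\log\kappa\,(\sqrt{\kappa\hat u_a}+\log\kappa)$, which implies
$$|\kappa\hat u_a-a|\le C\sqrt a\,\log^2\kappa .$$
The same statements hold for $\hat v_b$. Now \eqref{taylor} yields, on $\Omega_j$,
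\begin{align*}
\sqrt\kappa(\widehat R_j-\bar R_j)(x)={}&w_j(\hat x)-\partial_1\bar R_j(x)w_j(\hat u_a,\infty)-\partial_2\bar R_j(x)w_j(\infty,\hat v_b)\\
&+\sqrt\kappa(S_j-\bar R_j)(\hat x)+O(\kappa^{-1/2}\log^4\kappa).
\end{align*}
Replacing $\hat x$ by $x$ in the three $w_j$-terms involves rectangles with $\kappa S_j$-mass $O(\sqrt\kappa\log^2\kappa)$. By \eqref{good}, it costs $O(\kappa^{-1/4}\log^2\kappa)$.

Write $D_j=D_j'+D_j''$ with $D_j''(x)=\mathbf 1_{\Omega_j}\sqrt\kappa(S_j-\bar R_j)(\hat x)$. By Lemma \ref{l:mean}, $\|D_j''\|$ has a deterministic bound $o(\sqrt h)$, so the $D_j''$ contribute $o(1)$ to \eqref{toshow}. On $\Omega_j$ we have $\|D_j'\|\le C\kappa^{-1/4}\log^2\kappa$. On its complement,
$$\|D_j'\|\le C\sqrt\kappa+C\kappa^{-1/2}\{N_j(T,\infty)+N_j(\infty,T)\},$$
and the right side has fourth moment $O(\kappa^2)$. By the Cauchy--Schwarz inequality, $\E\|D_j'\|^2\le C\kappa^{-1/2}\log^4\kappa$.

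Nemirovski's inequality \citep{DGVW} states that $\E\|\sum_j\xi_j\|^2\le2e\log d\,\sum_j\E\|\xi_j\|^2$ for independent centered vectors $\xi_j$ in $\mathbb R^d$, $d\ge3$. Here $d=O(\kappa^2)$. Combining it with Doob's inequality, we get
$$\E\max_{J\le m}\Big\|\sqrt h\sum_{j\le J}(D_j'-\E D_j')\Big\|^2\le C\kappa^{-1/2}\log^5\kappa\to0 .$$
A sum with weights $\alpha_j(s)$ is a linear combination of two partial sums with bounded coefficients. This proves \eqref{toshow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:weak}]
For a tail copula $Q$ put
$$f_{x,Q}(z_1,z_2)=\ind{z_1\le u,z_2\le v}-\partial_1Q(x)\ind{z_1\le u}-\partial_2Q(x)\ind{z_2\le v}$$
and $\Gamma(x,y;Q)=\int f_{x,Q}f_{y,Q}\,dQ$. The covariance of $L(x;s)$ and $L(y;t)$ is $\int_0^{s\wedge t}\Gamma(x,y;R^*(\cdot;w))\,dw$. We have $L_n=\sum_i(Z_{ni}-\E Z_{ni})$, where $Z_{ni}(x;s)=k^{-1/2}\alpha_j(s)f_{x,\bar R_j}(U_i,V_i)$ for $i\in I_j$. By Lemma \ref{l:mean} and \eqref{margins},
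$$\E L_n(x;s)L_n(y;t)=h\sum_j\alpha_j(s)\alpha_j(t)\Gamma(x,y;\bar R_j)+o(1);$$
the products of expectations contribute $O(k/n)$. Now $\Gamma(x,y;Q)$ is a polynomial in finitely many values of $Q$, $\partial_1Q$ and $\partial_2Q$, all of them bounded. So Lemma \ref{l:der}(ii) shows that the covariances converge to those of $L$. Since $|Z_{ni}|\le6/\sqrt k$, Lindeberg's theorem gives the convergence of the finite-dimensional distributions.

For tightness we use the bracketing central limit theorem \citep[Theorem 2.11.9]{vdVW}. For independent processes on a bounded rectangle that are uniformly bounded by constants tending to zero, it implies that $\sum_i(Z_{ni}-\E Z_{ni})$ is asymptotically tight if
\begin{equation}\label{bracket}
\sum_i\E\sup_{\tau,\tau'\in H}|Z_{ni}(\tau)-Z_{ni}(\tau')|^2\le C\delta^{1/3}
\end{equation}
for all cubes $H$ in the index set with side $\delta\le1$. Let $(u,v,s)$ be the lower corner of $H$. For $(x',s')\in H$, the quantity $\sqrt k\,|Z_{ni}(x';s')-Z_{ni}(x;s)|$ is at most a constant times
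\begin{multline*}
\{\alpha_j(s+\delta)-\alpha_j(s)\}\ind{U_i\wedge V_i\le T}+\ind{u<U_i\le u+\delta}+\ind{v<V_i\le v+\delta}\\
+|\partial_1\bar R_j(x')-\partial_1\bar R_j(x)|\,\ind{U_i\le u}+|\partial_2\bar R_j(x')-\partial_2\bar R_j(x)|\,\ind{V_i\le v}.
\end{multline*}
By \eqref{margins}, the first three terms contribute $O(\delta)$ to \eqref{bracket}. By Lemma \ref{l:der}(i), the last two contribute $O(\delta^{1/3})$. Hence \eqref{bracket} holds. It also gives $\E(L(\tau)-L(\tau'))^2\le C|\tau-\tau'|^{1/3}$, so the Gaussian limit is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bias}]
By \eqref{bern}, $N_j(2T,\infty)$ and $N_j(\infty,2T)$ exceed $\kappa T+1$ with probability $1-O(e^{-c\kappa})$. Hence, for $1\le a,b\le\kappa T+1$,
\begin{equation}\label{trunc}
\E\widehat R_j(a/\kappa,b/\kappa)=\kappa^{-1}\E N_j(\hat u_a,\hat v_b)+O(e^{-c\kappa}),\qquad\E N_j(\hat u_a,\infty)=a+o(1).
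\end{equation}
Let $\hat u_a^{-i}$ and $\hat v_b^{-i}$ be computed without observation $i$. They are independent of $(U_i,V_i)$. Almost surely, $U_i\le\hat u_a$ if and only if $U_i\le\hat u_a^{-i}$, and $\hat u_a\le\hat u_a^{-i}\le\hat u_{a+1}$. If $P_i$ is the distribution function of $(U_i,V_i)$, we thus have $\E N_j(\hat u_a,\hat v_b)=\sum_{i\in I_j}\E P_i(\hat u_a^{-i},\hat v_b^{-i})$. Since $P_i$ is monotone and $\sum_{i\in I_j}P_i=\kappa S_j$,
\begin{equation}\label{sandwich}
\E S_j(\hat u_a,\hat v_b)\le\kappa^{-1}\E N_j(\hat u_a,\hat v_b)\le\E S_j(\hat u_{a+1},\hat v_{b+1}).
\end{equation}
The same argument in one dimension gives $\kappa\E\hat u_a\le\E N_j(\hat u_a,\infty)\le\kappa\E\hat u_{a+1}$. With \eqref{trunc} it follows that $|\kappa\E\hat u_a-a|\le2$.

Next, \eqref{bern} applied to $N_j((a\pm y)/\kappa,\infty)$ gives $\P(|\kappa\hat u_a-a|>y)\le4\exp(-y^2/(2a+3y))$. Hence $\E(\kappa\hat u_a-a)^2\le Ca$. The same bounds hold for $\hat v_b$. Taking expectations in \eqref{taylor}, we find
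$$|\E\bar R_j(\hat u_a,\hat v_b)-\bar R_j(a/\kappa,b/\kappa)|\le C/\kappa,\qquad1\le a,b\le\kappa T+1 .$$
By Lemma \ref{l:mean} and the Lipschitz continuity of $\bar R_j$, both bounds in \eqref{sandwich} therefore equal $\bar R_j(a/\kappa,b/\kappa)+O(1/\kappa)+o(k^{-1/2})$ for $a,b\le\kappa T$. This proves the claim on $\mathcal G$, the axes being trivial. Rounding $x$ down to $\mathcal G$ changes $\bar R_j(x)$ by at most $2/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poisson}]
The count $N_j(\hat u_a,\hat v_b)$ is a function $\Psi$ of the configuration of the points $(U_i,V_i)$ in $E=\{u\wedge v\le2T\}$. An added point displaces at most one of the $a$ points with the smallest first coordinates, and likewise for the second coordinates. So it changes $\Psi$ by at most 2.

Observation $i$ contributes a Bernoulli number of points to $E$, with mean $p_i\le6Tk/n$. Replace this by a Poisson number, with mean $p_i$, of independent points from the same conditional distribution, using the same first point. Under the quantile coupling, the two numbers differ by $2(e^{-p_i}-1+p_i)\le p_i^2$ in absolute mean. This yields a Poisson process $\Pi$ on $E$ with mean measure $\kappa S_j$, and
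$$|\E N_j(\hat u_a,\hat v_b)-\E\Psi(\Pi)|\le2\sum_{i\in I_j}p_i^2\le C\kappa k/n .$$

For $0\le r\le u\wedge v$, let $(\xi_1,\xi_2)$ be bivariate Poisson with means $\kappa u$ and $\kappa v$ and covariance $\kappa r$. Then $\pi(x,r):=\P(\xi_1<a,\xi_2<b)$ is the coefficient of $z_1^{a-1}z_2^{b-1}$ in
\begin{equation}\label{pgf}
\frac{\exp\big(\kappa\{u(z_1-1)+v(z_2-1)+r(z_1-1)(z_2-1)\}\big)}{(z_1-1)(z_2-1)} .
\end{equation}
All integrals below are over $(0,2T)^2$. Mecke's formula states that $\E\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})$ is the integral of $\E f(z,\Pi)$ with respect to the mean measure. It gives
$$\kappa^{-1}\E\Psi(\Pi)=\int\pi(x,S_j(x))\,S_j(dx).$$
The integrand is the survival function of the pair $\tilde x$ of truncated order statistics of $\Pi$. By Fubini's theorem, the integral equals $\E S_j(\tilde x)$, and the same integral with respect to $\bar R_j$ equals $\E\bar R_j(\tilde x)$. These differ by $o(k^{-1/2})$, by Lemma \ref{l:mean}.

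It remains to replace $S_j$ in the integrand. By \eqref{pgf},
$$0\le\partial\pi(x,r)/\partial r=\kappa\,\P(\xi_1=a-1,\xi_2=b-1)\le\kappa e^{-\kappa u}(\kappa u)^{a-1}/(a-1)! .$$
The right side is a probability density in $u$, so its integral with respect to $\bar R_j$ is at most 1. Hence this replacement also costs $o(k^{-1/2})$. Finally, by homogeneity and the exponential tail of the Gamma distribution,
$$\int\pi(x,\bar R_j(x))\,\bar R_j(dx)=\E\bar R_j\Big(\frac{U_a^*}\kappa\wedge2T,\frac{V_b^*}\kappa\wedge2T\Big)=\frac{M_{\bar R_j}(a,b)}\kappa+O(e^{-c\kappa}).$$
In view of \eqref{trunc}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
We use Theorem 7.7.5 in \cite{Hor} in the following form. Let $A$ be smooth with support in a compact set $\mathcal K\subset\mathbb R^4$, and let $\Phi$ be smooth near $\mathcal K$ with $\operatorname{Im}\Phi\ge0$. Suppose that $\Phi(y_0)=0$, $\Phi'(y_0)=0$, $\det\Phi''(y_0)\ne0$, and $|y-y_0|\le C|\Phi'(y)|$ on $\mathcal K$. Then for every integer $r\ge1$,
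\begin{equation}\label{phase}
\int Ae^{\ii b\Phi}\,dy=\det\Big(\frac{b\,\Phi''(y_0)}{2\pi\ii}\Big)^{-1/2}\sum_{q<r}c_qb^{-q}+O(b^{-r}).
\end{equation}
Here $c_q$ is a polynomial in the derivatives of $A$ and $\Phi$ at $y_0$ and the entries of $\Phi''(y_0)^{-1}$. The $O$-term is uniform as long as $C$ and the derivatives of $A$ and $\Phi$ up to order $3r+1$ remain bounded.

Put $t=a/b$. Let $\chi$ be smooth, equal to 1 on $[1/(2D),2D]^2$ and supported in $[1/(3D),3D]^2$. By homogeneity and the concentration of the Gamma distribution,
$$M_Q(a,b)/b=\E(\chi Q)(U_a^*/b,V_b^*/b)+O(e^{-cb}).$$
The survival function of $(U_a^*/b,V_b^*/b)$ is the coefficient of $z_1^{a-1}z_2^{b-1}$ in \eqref{pgf}, with $\kappa=b$ and $r=Q(x)$. We obtain the density by differentiating in $u$ and $v$, which cancels the denominator. Cauchy's formula, with $z_1=e^{\ii\theta_1}$ and $z_2=e^{\ii\theta_2}$, then gives
\begin{equation}\label{integral}
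\frac{M_Q(a,b)}b=\frac{b^2}{4\pi^2}\int\!\!\int_{[-\pi,\pi]^2}\Big(A_0+\frac{A_1}b\Big)e^{\ii b\Phi}\,d\theta\,dx+O(e^{-cb}),
\end{equation}
where
\begin{gather*}
A_0=\chi Qz_1z_2\{1+(z_2-1)\partial_1Q\}\{1+(z_1-1)\partial_2Q\},\qquad A_1=\chi Qz_1z_2\,\partial_1\partial_2Q,\\
\ii\Phi=u(z_1-1)+v(z_2-1)+Q(x)(z_1-1)(z_2-1)-\ii(t\theta_1+\theta_2).
\end{gather*}

We first localize in $\theta$. We have
$$\operatorname{Im}\Phi=(u-Q)(1-\cos\theta_1)+(v-Q)(1-\cos\theta_2)+Q\,(1-\cos(\theta_1+\theta_2))\ge0 .$$
The pairwise sums of the three coefficients are $u$, $v$ and $f(x):=u+v-2Q(x)$. Since $f(x)\ge|u-v|$, \eqref{taylor} gives, for $0<y\le u$,
$$2y\le f(u+y,v)+f(u-y,v)\le2f(x)+4Ky^2/u .$$
Taking $y=u/(4K)$ yields $f(x)\ge u/(8K)$. So at each point of the support of $\chi$, at least two of the coefficients exceed a positive constant. Hence $\operatorname{Im}\Phi\ge c$ there if $|\theta_1|\vee|\theta_2|\ge1/4$. At the cost of an error $O(e^{-cb})$, we may thus insert in \eqref{integral} a smooth cutoff that equals 1 for $|\theta_1|\vee|\theta_2|\le1/4$ and vanishes for $|\theta_1|\vee|\theta_2|\ge1/2$.

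On the remaining compact set,
$$|\partial\Phi/\partial u|=|z_1-1|\,|1+(z_2-1)\partial_1Q|\ge c|\theta_1|,\qquad\partial\Phi/\partial\theta_1=u-t+O(|\theta_1|+|\theta_2|).$$
Similarly, $|\partial\Phi/\partial v|\ge c|\theta_2|$ and $\partial\Phi/\partial\theta_2=v-1+O(|\theta_1|+|\theta_2|)$. Therefore $|y-y_0|\le C|\Phi'(y)|$, where $y=(u,v,\theta_1,\theta_2)$ and $y_0=(t,1,0,0)$. At $y_0$ both $\Phi$ and $\Phi'$ vanish. The Hessian there has a zero $(u,v)$-block and identity off-diagonal blocks, so its determinant is 1.

Now \eqref{phase}, with $r=p+2$, gives $M_Q(a,b)/b=\sum_{q<p}\tilde g_q(t)b^{-q}+O(b^{-p})$, with the stated uniformity. Each $\tilde g_q(t)$ is a polynomial in $t$, $Q(t,1)$ and the derivatives of $Q$ at $(t,1)$. Since $|M_Q(a,b)-Q(a,b)|\le\sqrt a+\sqrt b$, we have $\tilde g_0(t)=Q(t,1)$. It remains to set $g_q(u,v)=v^{1-q}\tilde g_q(u/v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
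In this proof $Q(u,v)=uv/(u+v)$, and constants depend only on $T$. Put
$$\delta_1=\eta^{-1/8}k^{-\beta-\rho},\qquad\delta_2=\eta^{-1/8}k^{-\gamma-\rho},\qquad\Delta=\delta_1(\delta_1+\delta_2).$$
Then $\delta_1,\delta_2\to0$ and $\eta^{-1/4}\le\sqrt k\Delta\le2\eta^{-1/4}$.

\emph{The two families.} Let $\psi:[0,1]\to[-1,1]$ be piecewise linear with Lipschitz constant $4/\eta$, such that $\psi(0)=\psi(1)=\int\psi=0$, and $|\psi|=1$ outside three intervals of total length $\eta$. Split the indices into $\lfloor n/N\rfloor$ consecutive cells of size $N=\lfloor\eta n/k\rfloor$ and a remainder. Note that $\eta N\to\infty$. Given a sign $\sigma_b$ for each cell $b$, let $\psi_\sigma(s)=\sigma_b\psi(ns/N-b+1)$ for $(b-1)N<ns\le bN$, and $\psi_\sigma=0$ elsewhere. For every $\nu\in(0,1]$,
\begin{equation}\label{holder}
|\psi_\sigma(s)-\psi_\sigma(t)|\le8\eta^{-2}(k|s-t|)^\nu .
\end{equation}
Let $y_i$ be the average of $\psi_\sigma$ over $((i-1)/n,i/n]$. Put
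$$\bar Q(u,v)=\tfrac12(\tfrac12-\delta_2)Q((1+\delta_1)u,v)+\tfrac12(\tfrac12+\delta_2)Q((1-\delta_1)u,v).$$
Both families are indexed by $\sigma$. Their scedasis values $c_i$ and tail copulas are
\begin{align*}
\text{A:}&\quad c_i=1+\delta_1y_i,&R(\cdot;s)&=\tfrac12Q-\delta_2\psi_\sigma(s)Q;\\
\text{B:}&\quad c_i=1,&R(\cdot;s)&=\bar Q-\delta_2\psi_\sigma(s)Q .
\end{align*}
For large $n$ these are indeed tail copulas: they are homogeneous, vanish on the axes, and have mixed derivative $(1/2+o(1))\partial_1\partial_2Q$, uniformly.

For a number $c$ and a function $H$, define $f(c,H)$ on $(0,2]^2$ by
$$4f(c,H)(u,v)=\begin{cases}\partial_1\partial_2H(u,v),&u\le1,\ v\le1,\\ c-\partial_1H(u,1),&u\le1<v,\\ 1-\partial_2H(1,v),&v\le1<u,\\ 3-c+H(1,1),&u>1,\ v>1 .\end{cases}$$
This is affine in $(c,H)$. With $H_i(u,v)=R^{(i)}(c_iu,v)$, the function $f(c_i,H_i)$ is a probability density. Let $(-X_i,-Y_i)$ have this density with probability $\tau=24Tk/n$, and let it be uniform on $(2,3]^2$ otherwise. For $0\le u,v\le1$,
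$$1-F_i(-u)=\frac{\tau c_iu}4,\quad1-G_i(-v)=\frac{\tau v}4,\quad\P(X_i\ge-u,Y_i\ge-v)=R^{(i)}\Big(\frac{\tau c_iu}4,\frac{\tau v}4\Big).$$
Since $c_i>1/2$, we have $C_i=R^{(i)}$ on $[0,3Tk/n]^2$, so Condition \ref{c:tail} holds. Conditions \ref{c:R} and \ref{c:smooth} hold with $R^*=Q/2$, because $Q$ is smooth and satisfies \eqref{second}. The two H\"older conditions follow from \eqref{holder}, since $\eta^{-2-1/8}k^{-\rho}$ is bounded in $n$. This proves (a). As $\int\psi_\sigma=0$, we have $\theta_A=1/4$ and $\theta_B=\bar Q(1,1)$. Hence
$$\theta_A-\theta_B=\frac{\delta_1^2/4+\delta_1\delta_2}{4-\delta_1^2}\ge\frac\Delta{16},$$
which proves (b).

\emph{The distance between the mixtures.} We take densities with respect to the law with density $f_*=f(1,Q/2)$. Let $\phi(\zeta_1,\zeta_2)=f(1+\zeta_1,H)/f_*$, where $H(u,v)=(\frac12-\zeta_2)Q((1+\zeta_1)u,v)$. On $(0,1]^2$,
$$\phi(\zeta_1,\zeta_2)=(1-2\zeta_2)(1+\zeta_1)^2\{1+\zeta_1u/(u+v)\}^{-3},$$
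and elsewhere $f_*\ge1/8$. It follows that $\phi$ has first and second derivatives in $\zeta$ near $0$ that are bounded uniformly in $(u,v)$. Moreover, $\phi$ is affine in $\zeta_2$. Let $\phi_1$ and $\phi_2$ be its partial derivatives at $0$. Given that it falls in $(0,2]^2$, the vector $(-X_i,-Y_i)$ has density
\begin{align*}
\text{A:}&\quad\phi(\delta_1y_i,\delta_2y_i)=1+y_i(\delta_1\phi_1+\delta_2\phi_2)+O(\Delta),\\
\text{B:}&\quad\tfrac12\{\phi(\delta_1,\delta_2)+\phi(-\delta_1,-\delta_2)\}+y_i\delta_2\phi_2=1+y_i\delta_2\phi_2+O(\Delta).
\end{align*}

Under both mixtures the cells are independent. In a given cell, let $J$ be the set of indices with $(-X_i,-Y_i)\in(0,2]^2$. Its distribution is the same under both mixtures, and a given set of size $r$ has probability at most $\tau^r$. Given $J$ with $|J|=r$, the joint densities $q_A$ and $q_B$ of these $r$ vectors are products of the above densities, averaged over the sign of the cell. In particular $q_B\ge2^{-r}$.

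Dropping the $O(\Delta)$-terms changes the products by at most $C^r\Delta$. Now expand the products. Averaging over the sign removes all terms of odd degree in the $y_i$. Corresponding terms of even degree, at least two, differ by at most $C^r\delta_1(\delta_1+\delta_2)$. Hence $|q_A-q_B|\le C^r\Delta$. Furthermore, $q_A=q_B$ if $J$ is empty, and also if $J=\{i\}$ with $|y_i|=1$. A cell contains at most $\eta N+6$ indices with $|y_i|<1$, and $N\tau\le C\eta$. For small $\eta$, the $\chi^2$-divergence between the mixtures on one cell is therefore at most
$$\Delta^2\Big\{C\tau(\eta N+6)+\sum_{r\ge2}(CN\tau)^r\Big\}\le C\Delta^2\eta^2 .$$
For the remaining indices it is at most $\Delta^2\sum_{r\ge1}(CN\tau)^r=o(1)$. There are at most $2k/\eta$ cells, and $1+\chi^2$ is multiplicative. So for the whole sample,
$$\log(1+\chi^2)\le Ck\Delta^2\eta+o(1)\le C\sqrt\eta+o(1).$$
The total variation distance is at most $\sqrt{\chi^2}$, which proves (c).
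\end{proof}

\end{document}
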